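\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\psl{{{\rm PSL}(2,\RR)}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\H{{\cal H}}
\def\I{{\cal I}}
\def\N{{\cal N}}
\def\Vir{{\rm Vir}}
\def\Ad{{\rm Ad}\,}
\def\supp{{\rm supp}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The Dual of the Virasoro Net and Infinite Statistical Dimension for all $c>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for every central charge $c>1$, all sectors of the Virasoro net
other than the vacuum have infinite statistical dimension, as conjectured by
Rehren. The associated subfactors do not even admit a normal conditional
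expectation. The main step is to show that the dual net of the Virasoro net with
$c>1$ is the ${\rm U}(1)$-current net.
\end{abstract}

\section{Introduction}

To each superselection sector of a net of operator algebras the theory of
Doplicher, Haag and Roberts \cite{DHR} attaches a statistical dimension, whose
square is the index of a subfactor \cite{Longo}. The sectors of finite dimension
are those which have a conjugate, and most of the structure theory of conformal
nets is concerned with them. Every diffeomorphism covariant net on the circle
contains a Virasoro net $\Vir_c$, so it is a basic question which sectors of
$\Vir_c$ have finite dimension. For $c\geq 1$ the sectors $[\pi_h]$ are labelled by
the lowest weight $h\geq 0$. The arguments of Rehren \cite{Reh} led to the
conjecture that $d(\pi_h)=\infty$ whenever $c>1$ and $h>0$, see
\cite[Section 1]{Car04}.

The first rigorous result in this direction is due to Carpi \cite{Car03}, who
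proved that $d(\pi_h)=\infty$ for $c=1$ and $h\notin\{j^2: j\in\frac12\ZZ\}$. In
\cite{Car04} he obtained the same conclusion for $h\geq (c-1)/24$ and $c$ in a
subset of $(1,\infty)$ containing $[2,\infty)$. For $c>2$ and
$h=c/32,\ c/32+1/2$, infinite dimension also follows from an example of Weiner
\cite{Wei08} combined with \cite{GL}. We know of no further cases in the
literature. The proofs in \cite{Car03,Car04} use unitary Fock space realizations
of the representations, and a single current provides these only for
$h\geq (c-1)/24$. For some of the smaller weights even the existence of $\pi_h$
was established only in \cite{Wei17}.

Here we prove the conjecture for all $c>1$ and $h>0$ (Theorem \ref{main}). We
obtain it in a stronger form: the subfactor associated with $\pi_h$ has no normal
conditional expectation, faithful or not. It follows that $\Vir_c$ has no proper
local extension of finite index, or of compact type, for any $c>1$ (Corollary
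\ref{extensions}). The latter statement was proved in \cite{Car04} for those
$c\leq 25$ which lie in the subset mentioned above.

Our proof uses a Fock space realization of the vacuum representation only.
Buchholz and Schulz-Mirbach \cite{BSM} embedded the restriction of $\Vir_c$ to the
real line in the ${\rm U}(1)$-current net. We show that for $c>1$, in contrast
with the case $c=1$, the vacuum is cyclic for this subnet. Consequently the dual
net of $\Vir_c$ is the ${\rm U}(1)$-current net (Theorem \ref{dual}). This also
settles the problem, stated as open in \cite[Section 3.2]{Tan}, whether the dual
net is diffeomorphism covariant. As in \cite{GLW}, a representation of $\Vir_c$
has a left and a right extension to the dual net. We prove that a conditional
expectation forces them to coincide. The resulting sector of the current net is
invariant under reflection, so it has charge zero, and this gives $h=0$.

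Two further ideas come from earlier work. The algebra of vector fields vanishing
at a point is used as in \cite{Wei08}. The link between conditional expectations
and dilation invariant states goes back to \cite{BCL}.

\section{Conformal nets, their representations and dual nets}

We write $\I$ for the set of open intervals of $S^1$ which are neither empty nor
dense, and $I^c$ for the interior of the complement of $I\in\I$. Scalar products
are linear in the second variable.

By a {\it conformal net} we mean an isotonous and local family
$\{\C(I)\}_{I\in\I}$ of von Neumann algebras on a separable Hilbert space. It is
required to be covariant under a positive energy representation $U$ of $\psl$,
whose invariant unit vector $\Omega$ is unique up to a phase and cyclic for the
net. We put $\omega=\langle\Omega,\cdot\,\Omega\rangle$. The following properties
are then automatic \cite{GF,GL}.
\begin{itemize}
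\item[(i)] {\it Reeh--Schlieder property.} $\Omega$ is cyclic and separating for
each $\C(I)$.
\item[(ii)] {\it Haag duality.} $\C(I)'=\C(I^c)$.
\item[(iii)] {\it Factoriality.} Each $\C(I)$ is a factor.
\end{itemize}
The net is {\it strongly additive} if $\C(I)=\C(I_1)\vee\C(I_2)$ whenever
$I_1,I_2\in\I$ are the components of $I$ with one point removed.

A {\it representation} $\pi$ of $\C$ consists of normal representations $\pi_I$
of the algebras $\C(I)$ on one separable Hilbert space, compatible with
inclusions of intervals. Its {\it statistical dimension} $d(\pi)$ is the square
root of the minimal index of
\begin{equation}\label{subfactor}
\pi_I(\C(I))\subset\pi_{I^c}(\C(I^c))'.
\end{equation}
By the definition of the index \cite{Kos,Longo}, $d(\pi)=\infty$ if there is no
normal conditional expectation of the larger factor onto the smaller one.

We identify $S^1\setminus\{1\}$ with $\RR$ through
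$e^{i\theta}\mapsto-\cot(\theta/2)$, $0<\theta<2\pi$, and we denote the point
$1\in S^1$ by $\infty$. An interval in $\I$ is then bounded, or a half-line, or
it contains $\infty$. The translations $\tau_s:p\mapsto p+s$ and the dilations
$\delta_t:p\mapsto e^tp$ are the flows of $f_\tau\,\partial_\theta$ and
$f_\delta\,\partial_\theta$, where
\[
f_\tau=1-\cos\theta,\qquad f_\delta=-\sin\theta .
\]
For $b>0$ and $x\in\C(0,b)$ one has
\begin{equation}\label{cluster}
\Ad U(\delta_t)(x)\longrightarrow\omega(x)1\qquad
\sigma\mbox{-weakly as } t\to-\infty .
\end{equation}
Indeed, by the Howe--Moore theorem $U(\delta_t)x\Omega\to\omega(x)\Omega$ weakly.
Moreover, for $t\leq0$ the operators in (\ref{cluster}) form a bounded family in
$\C(0,b)$, and $\Omega$ is separating for this algebra.

The {\it dual net} of $\C$ is defined on bounded intervals by
\begin{equation}
\C^d(a,b)=\C(-\infty,b)\cap\C(a,\infty)=\big(\C(-\infty,a)\vee\C(b,\infty)\big)'.
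\end{equation}
It is the restriction to $\RR$ of a unique strongly additive conformal net with
the same vacuum \cite{GLW}. If $\C$ is strongly additive, Haag duality gives
$\C^d=\C$.

\section{Restricting Virasoro representations to the line}

From now on we fix $c>1$. For $h\geq0$ let $L(c,h)$ be the irreducible unitary
lowest weight module of the Virasoro algebra
\begin{equation}
[L_n,L_m]=(n-m)L_{n+m}+\frac{c}{12}(n^3-n)\delta_{n+m,0}.
\end{equation}
Let $v_h$ be its normalized lowest weight vector and $\H_h$ its completion. If
$p$ is the partition function, with $p(-1)=0$, then \cite{FF,KR}
\begin{equation}\label{characters}
\dim\ker(L_0-h-N)=
\begin{cases}
p(N) & \mbox{if } h>0,\\
p(N)-p(N-1) & \mbox{if } h=0.
\end{cases}
\end{equation}

For $f=\sum_n\hat f_ne^{in\theta}\in C^\infty(S^1)$ put
$T_h(f)=\sum_n\hat f_nL_n$ and $\|f\|_s^2=\sum_n(1+|n|)^{2s}|\hat f_n|^2$. For
each $v\in L(c,h)$ there is a constant $C_v$ such that
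\begin{equation}\label{bound}
\|T_h(f)v\|\leq C_v\|f\|_{3/2},
\end{equation}
and $T_h(f)$ is essentially self-adjoint on $L(c,h)$ when $f$ is real
\cite{GW,BSM}. Closures of operators are denoted by the same symbols. The
{\it Virasoro net} is the conformal net on $\H_0$, with vacuum $v_0$, given by
\begin{equation}
\Vir_c(I)=\{e^{iT_0(f)}: f\mbox{ real},\ \supp f\subset I\}''.
\end{equation}
For every $h\geq0$ the formula $(\pi_h)_I(e^{iT_0(f)})=e^{iT_h(f)}$ defines an
irreducible representation of $\Vir_c$ \cite{BSM,Wei17}. It is covariant under the
positive energy representation $U_h$ of the universal cover of $\psl$ generated
by $L_0,L_{\pm1}$. Every irreducible representation of $\Vir_c$ is equivalent to
some $\pi_h$ \cite{Car04,Wei06}.

The functions $k_n=e^{in\theta}-1$, $n\neq0$, span the trigonometric polynomials
which vanish at $\infty$. Following \cite{Wei08} we consider the operators
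\[
K_n=T_h(k_n)=L_n-L_0 .
\]
For $n\geq1$ we have $K_nv_h=-hv_h$. Since $K_{-n}-L_{-n}$ preserves the level,
induction on the level shows that
\begin{equation}\label{span}
L(c,h)={\rm span}\{K_{-n_1}\cdots K_{-n_j}v_h: j\geq0,\ n_i\geq1\}.
\end{equation}

The two lemmata of this section are elementary. For approximations similar to
the first one see \cite{Koe,Wei06}. Part (a) of the second is a variant of the
irreducibility theorem in \cite{Wei08} and has the same proof.

\begin{lemma}\label{cutoff}
Let $f\in C^\infty(S^1,\RR)$ vanish on a finite set $P$. For small $\epsilon>0$
there are functions $f_\epsilon\in C^\infty(S^1,\RR)$, vanishing near $P$ and
equal to $f$ outside the $\epsilon$-neighbourhood of $P$, such that
$T_h(f_\epsilon)v\to T_h(f)v$ weakly as $\epsilon\to0$, for all $h\geq0$ and
$v\in L(c,h)$.
\end{lemma}

\begin{proof}
Take a smooth real function $\chi$ supported in $(-1,1)$ and equal to $1$ near
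$0$. Put
\[
r_\epsilon=f\sum_{e^{i\theta_0}\in P}\chi\big((\theta-\theta_0)/\epsilon\big),
\qquad f_\epsilon=f-r_\epsilon .
\]
The support of $r_\epsilon$ has measure $O(\epsilon)$, and its $j$-th derivative
is $O(\epsilon^{1-j})$ for $j=0,1,2$. Hence
\[
\|r_\epsilon\|_{3/2}^2\leq\|r_\epsilon\|_1\|r_\epsilon\|_2
=O(\epsilon^{1/2})\,O(\epsilon^{-1/2})=O(1),
\]
and $T_h(r_\epsilon)v$ stays bounded by (\ref{bound}). Its scalar product with a
vector of $L(c,h)$ is a fixed finite linear combination of Fourier coefficients
of $r_\epsilon$, and these tend to $0$.
\end{proof}

\begin{lemma}\label{intertwiners}
Let $S:\H_h\to\H_{h'}$ be a bounded operator which intertwines $(\pi_h)_I$ and
$(\pi_{h'})_I$ for every bounded interval $I$.
\begin{itemize}
\item[(a)] If $h'=h$, then $S$ is a scalar.
\item[(b)] If $h'=0<h$, then $S=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in L(c,h)$ and $w\in L(c,h')$. Differentiating the intertwining relation
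we get $\langle T_{h'}(f)w,Sv\rangle=\langle w,ST_h(f)v\rangle$ for real $f$
vanishing near $\infty$. By Lemma \ref{cutoff} this holds for all real $f$ with
$f(\infty)=0$. Therefore
\begin{equation}\label{weak}
\langle K_{-n}w,Sv\rangle=\langle w,SK_nv\rangle,\qquad n\neq0 .
\end{equation}

We claim that $\langle v_{h'},Sv_h\rangle=0$ implies $S=0$. By (\ref{weak}) the
functional $\lambda(v)=\langle v_{h'},Sv\rangle$ satisfies
$\lambda(K_{-n}v)=-h'\lambda(v)$ for $n\geq1$. If $\lambda(v_h)=0$, then
$\lambda=0$ on $L(c,h)$ by (\ref{span}). It follows that
\[
\langle K_{-n_1}\cdots K_{-n_j}v_{h'},Sv\rangle
=\lambda(K_{n_j}\cdots K_{n_1}v)=0,
\]
and the claim is proved, again by (\ref{span}).

For (a), apply the claim to $S-\langle v_h,Sv_h\rangle1$. For (b), note that
$K_{-1}v_0=0$. Thus (\ref{weak}) gives
$0=\langle v_0,SK_1v_h\rangle=-h\langle v_0,Sv_h\rangle$, and the claim applies
to $S$.
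\end{proof}

\section{The ${\rm U}(1)$ current and the dual net}

Let $F$ be the vacuum module of the relations $[J_n,J_m]=n\delta_{n+m,0}$,
$J_n^*=J_{-n}$. It is spanned by the vectors $J_{-n_1}\cdots J_{-n_j}\Omega$ with
$n_i\geq1$, one has $J_n\Omega=0$ for $n\geq1$, and $J_0=0$. Let $\H_\A$ be its
completion. For real smooth $g$ the operator $J(g)=\sum_n\hat g_nJ_n$ is
essentially self-adjoint on $F$. The Weyl operators $W(g)=e^{iJ(g)}$ with
$\supp g\subset I$ generate the algebras $\A(I)$ of the
{\it ${\rm U}(1)$-current net}. This conformal net is strongly additive and
diffeomorphism covariant \cite{BMT,BSM}.

For each $q\in\RR$ there is an irreducible representation $\alpha_q$ of $\A$ on
$\H_\A$ with
\begin{equation}
(\alpha_q)_I(W(g))=e^{iq\hat g_0}W(g),\qquad \supp g\subset I .
\end{equation}
We shall need the known fact that {\it every irreducible representation of $\A$
is equivalent to some $\alpha_q$}. The positive energy representations were
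determined in \cite{BMT}, and covariance with positive energy is automatic by
\cite{Wei06}. See \cite{MS} for a description of the whole representation
category.

On $F$ the symbol $L_n$ stands for the Sugawara operator
$\frac12\sum_m:\!J_mJ_{n-m}\!:$, and $T(f)=\sum_n\hat f_nL_n$. These operators
represent the Virasoro algebra with central charge $1$, and
$[L_n,J_m]=-mJ_{n+m}$. The level $N$ of $F$, that is $\ker(L_0-N)$, has dimension
$p(N)$. For real $f$ with support in $I$ we have $e^{iT(f)}\in\A(I)$. The
translations and dilations of $\A$ are $U(\tau_s)=e^{isT(f_\tau)}$ and
$U(\delta_t)=e^{itT(f_\delta)}$.

Put $\kappa=\sqrt{(c-1)/12}>0$. For smooth $f$ with $f(\infty)=0$ the function
\[
Df=f'-f\cot(\theta/2)
\]
is smooth on $S^1$; the prime denotes $d/d\theta$. It is the divergence of the
vector field $f\partial_\theta$ in the coordinate of the real line. The perturbed
energy-momentum tensor of Buchholz and Schulz-Mirbach \cite{BSM} is
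\begin{equation}
T^\kappa(f)=T(f)+\kappa J(Df),\qquad f(\infty)=0 .
\end{equation}
As $Df_\tau=0$ and $Df_\delta=1$, we have
\begin{equation}\label{affine}
T^\kappa(f_\tau)=T(f_\tau),\qquad T^\kappa(f_\delta)=T(f_\delta).
\end{equation}

We work with the modes $K^\kappa_n=T^\kappa(k_n)$; compare \cite{CTW}, where
similar operators are used. Since $\cot(\theta/2)=i(z+1)/(z-1)$ for
$z=e^{i\theta}$, we find for $n\geq1$
\begin{equation}\label{modes}
K^\kappa_{\pm n}=L_{\pm n}-L_0\pm i\kappa
\Big((n-1)J_{\pm n}-2\sum_{m=1}^{n-1}J_{\pm m}\Big).
\end{equation}
In particular these operators preserve $F$. One checks directly that
\[
f(Dg)'-g(Df)'=D(fg'-f'g),\qquad
[J(Dk_n),J(Dk_m)]=(n^3-n)\delta_{n+m,0}.
\]
Together with $[T(f),J(g)]=iJ(fg')$, these identities show that the $K^\kappa_n$
obey the same commutation relations as the $K_n$, with central charge
$1+12\kappa^2=c$. Furthermore $K^\kappa_{-n}$ is adjoint to $K^\kappa_n$ on $F$,
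and $K^\kappa_n\Omega=0$ for $n\geq1$. These properties determine all vacuum
expectation values of products. By (\ref{span}) there is therefore an isometry
$V:\H_0\to\H_\A$ with
\[
VK_{n_1}\cdots K_{n_j}v_0=K^\kappa_{n_1}\cdots K^\kappa_{n_j}\Omega .
\]
It maps $L(c,0)$ into $F$. If $f(\infty)=0$, the series
$f=\sum_{n\neq0}\hat f_nk_n$ and $Df=\sum_{n\neq0}\hat f_nDk_n$ converge in
$C^\infty(S^1)$. Hence
\begin{equation}\label{V}
VT_0(f)v=T^\kappa(f)Vv,\qquad v\in L(c,0),\quad f(\infty)=0 .
\end{equation}

So far we have only recovered the embedding of \cite{BSM}. The new point is that
$V$ is onto, although $VL(c,0)$ has infinite codimension in $F$.

\begin{lemma}\label{generation}
$F$ is spanned by the vectors $K^\kappa_{-n_1}\cdots K^\kappa_{-n_j}\xi$ with
$j\geq0$, $n_i\geq1$ and $\xi\in\{\Omega,J_{-1}\Omega\}$.
\end{lemma}

\begin{proof}
The operators $\ell_n=L_n+i\kappa(n+1)J_n$, $n\in\ZZ$, form a non-unitary
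representation of the Virasoro algebra on $F$, with central charge $c$ and
$\ell_0=L_0$ (a Feigin--Fuchs module). The submodule $F_0$ generated by $\Omega$
has $L(c,0)$ as a quotient. By (\ref{characters}) its level $N$ has dimension at
least $p(N)-p(N-1)$.

Since $\ell_{-1}\Omega=0$, the class of $J_{-1}\Omega$ in $F/F_0$ is nonzero. It
is a lowest weight vector of weight $1$, so the submodule which it generates has
$L(c,1)$ as a quotient. The eigenspace $\ker(L_0-N)$ of this submodule thus has
dimension at least $p(N-1)$. The two lower bounds add up to $p(N)$. Therefore
the vectors $\ell_{-n_1}\cdots\ell_{-n_j}\xi$ span $F$.

By (\ref{modes}), $K^\kappa_{-n}-\ell_{-n}$ raises the level by at most $n-1$.
The statement follows by induction on the level.
\end{proof}

\begin{lemma}\label{onto}
$V$ is unitary.
\end{lemma}

\begin{proof}
Let $Q=1-VV^*$. We first show that
\begin{equation}\label{Q}
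\langle w,QK^\kappa_{-n}v\rangle=\langle K^\kappa_nw,Qv\rangle,
\qquad v,w\in F,\quad n\neq0 .
\end{equation}
Let $f$ be real with $f(\infty)=0$. For $u\in L(c,0)$, Eq.\ (\ref{V}) gives
$\langle V^*v,T_0(f)u\rangle=\langle V^*T^\kappa(f)v,u\rangle$. As $L(c,0)$ is a
core for the self-adjoint operator $T_0(f)$, the vector $V^*v$ lies in its domain
and $T_0(f)V^*v=V^*T^\kappa(f)v$. The same holds for $w$. Hence
\[
\langle w,VV^*T^\kappa(f)v\rangle=\langle V^*w,T_0(f)V^*v\rangle
=\langle T^\kappa(f)w,VV^*v\rangle,
\]
and (\ref{Q}) follows by linearity.

Now put $\Psi=QJ_{-1}\Omega$ and $\lambda(v)=\langle\Psi,v\rangle$ for $v\in F$.
By (\ref{modes}), $K^\kappa_nJ_{-1}\Omega\in-J_{-1}\Omega+\CC\Omega$ for
$n\geq1$. Since $Q\Omega=0$, Eq.\ (\ref{Q}) yields
\begin{equation}\label{recursion}
\lambda(K^\kappa_{-n}v)=-\lambda(v)\quad(n\geq1),\qquad
\lambda(\Omega)=0,\qquad\lambda(J_{-1}\Omega)=\|\Psi\|^2 .
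\end{equation}
By Lemma \ref{generation} these equations determine $\lambda$, and we can solve
them explicitly.

Let $\gamma=-2i\kappa$ and define a linear functional $\nu$ on $F$ by
$\nu(J_{-n_1}\cdots J_{-n_j}\Omega)=\gamma^j$. Then $\nu(J_{-m}v)=\gamma\nu(v)$
for $m\geq1$. For $n\geq1$ we have
\[
L_{-n}-L_0=\frac12\sum_{m=1}^{n-1}J_{-m}J_{m-n}
+\sum_{m\geq1}(J_{-n-m}-J_{-m})J_m,
\]
and $\nu$ vanishes on the range of the second sum. Thus, by (\ref{modes}),
\[
\nu(K^\kappa_{-n}v)=(n-1)\Big(\frac{\gamma^2}{2}+i\kappa\gamma\Big)\nu(v)=0 .
\]
Moreover
\[
[J_1,K^\kappa_{-1}]=-J_1,\qquad
[J_1,K^\kappa_{-n}]=-J_1+J_{1-n}+2i\kappa\quad(n\geq2).
\]
Since $\gamma+2i\kappa=0$, the functional $\mu(v)=\nu(J_1v)$ satisfies
$\mu(K^\kappa_{-n}v)=-\mu(v)$ for all $n\geq1$. Also $\mu(\Omega)=0$ and
$\mu(J_{-1}\Omega)=1$. Comparing with (\ref{recursion}) we get
$\lambda=\|\Psi\|^2\mu$.

The vectors $n^{-1/2}J_{-1}J_{-n}\Omega$, $n\geq2$, are orthonormal, and
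$\mu(J_{-1}J_{-n}\Omega)=\gamma$. Bessel's inequality gives
\[
4\kappa^2\|\Psi\|^4\sum_{n\geq2}\frac1n\leq\|\Psi\|^2 .
\]
As $\kappa\neq0$, this forces $\Psi=0$. So $F\cap\ker Q$ contains $\Omega$ and
$J_{-1}\Omega$. By (\ref{Q}) it is invariant under the $K^\kappa_{-n}$, hence it
equals $F$ by Lemma \ref{generation}. Therefore $Q=0$.
\end{proof}

We may now transport the Virasoro net to $\H_\A$ by setting
$\B(I)=V\,\Vir_c(I)V^*$, $I\in\I$. Then $\B$ is a conformal net with vacuum
$\Omega$.

\begin{theorem}\label{dual}
Let $c>1$. The nets $\B\cong\Vir_c$ and $\A$ have the same translations and
dilations, and
\begin{itemize}
\item[(a)] $\B(I)\subset\A(I)$ if $I$ is bounded;
\item[(b)] $\B(I)=\A(I)$ if $I$ is a half-line;
\item[(c)] $\B(I)\supset\A(I)$ if $\infty\in I$.
\end{itemize}
The dual net of $\Vir_c$ is isomorphic to the ${\rm U}(1)$-current net. In
particular it is diffeomorphism covariant and does not depend on $c$.
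\end{theorem}

\begin{proof}
Let $f$ be real with $f(\infty)=0$. By (\ref{V}) and Lemma \ref{onto}, the
symmetric operator $T^\kappa(f)$ on $F$ extends an essentially self-adjoint one.
So it is essentially self-adjoint, with closure $VT_0(f)V^*$. The assertion about
translations and dilations now follows from (\ref{affine}).

Since $\supp Df\subset\supp f$, the Trotter product formula applied to
$T(f)+\kappa J(Df)$ shows that, for every $I\in\I$,
\begin{equation}\label{local}
e^{iT^\kappa(f)}\in\A(I)\qquad\mbox{if } f(\infty)=0\mbox{ and }\supp f\subset I .
\end{equation}
Hence $\B(I)\subset\A(I)$ whenever $\infty\notin I$. Both nets satisfy Haag
duality on $\H_\A$. Taking commutants, we get $\B(I)\supset\A(I)$ whenever
$\infty\notin I^c$. This proves (a), (b) and (c).

Finally, the dual net is defined in terms of the half-line algebras. So (b) and
the strong additivity of $\A$ give $\B^d=\A^d=\A$.
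\end{proof}

\begin{remark}{\rm
By (b), the half-line algebras, the vacuum and the translations of a conformal
net do not determine its central charge. For $\kappa=0$ the isometry $V$ is not
onto: the ${\rm U}(1)$ vacuum space then splits into infinitely many Virasoro
modules, and this is the source of the infinite index in \cite{Car03}.}
\end{remark}

\section{Conditional expectations and infinite dimension}

Fix $h\geq0$ and regard $\pi=\pi_h$ as a representation of $\B$. Let
$\A_0\supset\B_0$ be the $*$-algebras obtained as the unions of the $\A(I)$, and
of the $\B(I)$, over all bounded intervals. By Theorem \ref{dual}(b) we can define
\begin{equation}
\pi^+(x)=\pi_{(a,\infty)}(x),\qquad\pi^-(x)=\pi_{(-\infty,b)}(x),
\qquad x\in\A(a,b).
\end{equation}
These are the two extensions of $\pi$ to the dual net, cf.\ \cite{GLW}. They are
representations of $\A_0$, both agree with $\pi$ on $\B_0$, and
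\begin{equation}\label{translations}
\Ad U_h(\tau_s)\circ\pi^\pm=\pi^\pm\circ\Ad U(\tau_s).
\end{equation}

We consider the inclusion (\ref{subfactor}) for the positive half-line,
\[
M=\pi_{(0,\infty)}(\B(0,\infty))\subset
\widehat M=\pi_{(-\infty,0)}(\B(-\infty,0))'.
\]
Let $\A_+$ be the union of the algebras $\A(a,b)$ with $0<a<b<\infty$. Clearly
$\pi^+(\A_+)\subset M$. We also have $\pi^-(\A_+)\subset\widehat M$, because
$\A(a,b)$ and $\B(-\infty,0)$ are commuting subalgebras of $\B(-\infty,b)$.

In the next two lemmata we assume that there is a normal conditional expectation
$E:\widehat M\to M$, not necessarily faithful. It gives the normal state
\[
\varphi=\omega\circ\pi_{(0,\infty)}^{-1}\circ E
\]
on $\widehat M$, and $\varphi\circ\pi^+=\omega$ on $\A_+$.

\begin{lemma}\label{state}
$\varphi\circ\pi^-=\omega$ on $\A_+$.
\end{lemma}

\begin{proof}
Let $x\in\A(a,b)$ with $0<a<b<\infty$, and write $x_t=\Ad U(\delta_t)(x)$. It is
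enough to prove that
\begin{equation}\label{invariance}
\varphi(\pi^-(x_t))=\varphi(\pi^-(x)),\qquad t<0 .
\end{equation}
Indeed, $\pi^-(x_t)=\pi_{(-\infty,b)}(x_t)$ for $t<0$, and $\pi_{(-\infty,b)}$
and $\varphi$ are normal. So by (\ref{cluster}) the left hand side tends to
$\omega(x)$ as $t\to-\infty$.

Fix $t<0$, put $I_0=(e^ta,b)$, and choose $0<a'<e^ta$ and $b'>b$. Let ${\cal S}$
be the convex set of real smooth functions on $S^1$ which vanish near the points
$0$ and $\infty$ of $\RR\cup\{\infty\}$ and agree with $f_\delta$ on $[a',b']$.
Write $f\in{\cal S}$ as $f_++f_-$, with $f_+$ supported in $(0,\infty)$ and $f_-$
in $(-\infty,0)$, and put $u_\pm=e^{itT^\kappa(f_\pm)}$. Then
\[
u_+\in\B_0\cap\B(0,\infty),\qquad u_-\in\B(-\infty,0),\qquad
u_+u_-=e^{itT^\kappa(f)}.
\]

We claim that $u_+xu_+^*=x_t$. The function $f_+-f_\delta$ vanishes at $\infty$
and is supported in $I_0^c$. By (\ref{local}), the unitary group generated by
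$T^\kappa(f_+-f_\delta)$ commutes with $\A(I_0)$. Since $x_s\in\A(I_0)$ for
$t\leq s\leq0$, the unitaries
\[
u_n=\Big(U(\delta_{t/n})\,e^{i(t/n)T^\kappa(f_+-f_\delta)}\Big)^n
\]
satisfy $u_nx=x_tu_n$. By (\ref{affine}) and the Trotter formula they converge
strongly to $u_+$, which proves the claim.

Let $y=\pi_{(0,\infty)}^{-1}(E(\pi^-(x)))\in\B(0,\infty)$, so that
$\|y\|\leq\|x\|$ and $\varphi(\pi^-(x))=\omega(y)$. We have
$\pi^-(u_+)=\pi^+(u_+)\in M$, the map $E$ is $M$-bimodular, and $u_-$ commutes
with $y$. Hence
\[
\varphi(\pi^-(x_t))=\omega(u_+yu_+^*)=\langle\eta,y\eta\rangle,\qquad
\eta=e^{-itT^\kappa(f)}\Omega .
\]
Since $\|\eta-\Omega\|\leq|t|\,\|T^\kappa(f)\Omega\|$, we obtain
\begin{equation}\label{estimate}
|\varphi(\pi^-(x_t))-\varphi(\pi^-(x))|\leq2|t|\,\|x\|\,\|T_0(f)v_0\|,
\qquad f\in{\cal S}.
\end{equation}
Now $f_\delta$ vanishes at the points $0$ and $\infty$, and
$T_0(f_\delta)v_0=0$. By Lemma \ref{cutoff}, the zero vector is in the weak
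closure of the convex set $\{T_0(f)v_0:f\in{\cal S}\}$, hence in its norm
closure. Therefore (\ref{estimate}) implies (\ref{invariance}).
\end{proof}

\begin{lemma}\label{equal}
$\pi^+=\pi^-$ on $\A_0$.
\end{lemma}

\begin{proof}
Put $R=\pi^+-\pi^-$, and $\|z\|_\varphi=\varphi(z^*z)^{1/2}$ for
$z\in\widehat M$. Let $x\in\A(a,b)$ and $y\in\B(a,b)$, where $0<a<b<\infty$.
Since $R(y)=0$, Lemma \ref{state} gives
\[
\|R(x)\|_\varphi\leq\|\pi^+(x-y)\|_\varphi+\|\pi^-(x-y)\|_\varphi
=2\|(x-y)\Omega\| .
\]
By Lemma \ref{onto} and the Reeh--Schlieder property, $\B(a,b)\Omega$ is dense in
$\H_\A$. Thus $\|R(x)\|_\varphi=0$. A normal state is a sum of positive vector
functionals, so the closed subspace
\[
\N=\{\xi\in\H_h:R(x)\xi=0\mbox{ for all }x\in\A_+\}
\]
is nonzero.

Translations to the right map $\A_+$ into itself. By (\ref{translations}) we get
$U_h(\tau_s)\N\subset\N$ for $s\leq0$. Let $\xi\in\N$ and $\eta\perp\N$. The
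function $s\mapsto\langle\eta,U_h(\tau_s)\xi\rangle$ vanishes for $s\leq0$. By
positivity of the energy it extends continuously and analytically to the upper
half-plane, so it vanishes identically. Hence $\N$ is invariant under all
translations. Each element of $\A_0$ has a translate in $\A_+$, so $R(x)\N=0$ for
all $x\in\A_0$.

For $y\in\B_0$ we have $R(x)\pi(y)=R(xy)$. It follows that $\N$ is invariant
under the $*$-algebra $\pi(\B_0)$. By Lemma \ref{intertwiners}(a), $\N=\H_h$.
\end{proof}

\begin{lemma}\label{vacuum}
If $\pi^+=\pi^-$ on $\A_0$, then $h=0$.
\end{lemma}

\begin{proof}
We first construct a representation $\sigma$ of the net $\A$ on the circle. Given
$I\in\I$, choose $\tilde I\in\I$ with $I\subset\tilde I$ and with $\infty$ in the
closure of $\tilde I$. By Theorem \ref{dual},
$\A(I)\subset\A(\tilde I)\subset\B(\tilde I)$, so we can put
\[
\sigma_I=\pi_{\tilde I}|_{\A(I)} .
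\]
This does not depend on $\tilde I$. If $I$ is not bounded, then
$\A(I)\subset\B(I)$ and $\sigma_I$ is the restriction of $\pi_I$. If $I$ is
bounded, then $\tilde I$ contains a half-line containing $I$, so $\sigma_I$ is
the restriction of $\pi^+$ or of $\pi^-$, and these are equal. The $\sigma_I$ are
thus normal and compatible with inclusions. As $\sigma$ agrees with $\pi$ on
$\B_0$, it is irreducible by Lemma \ref{intertwiners}(a). Hence there are
$q\in\RR$ and a unitary $S:\H_h\to\H_\A$ such that $\Ad S\circ\sigma=\alpha_q$.

Next we show that $q=0$. Let $r$ be the reflection $\theta\mapsto-\theta$, which
fixes $\infty$. Let $\Gamma_h$ be the antiunitary involution of $\H_h$ which
fixes $v_h$ and commutes with all $L_n$. Let $\Gamma$ be the antiunitary
involution of $\H_\A$ with $\Gamma\Omega=\Omega$ and $\Gamma J_n\Gamma=-J_n$. For
real $f$ and $g$,
\[
\Gamma_he^{iT_h(f)}\Gamma_h=e^{-iT_h(f\circ r)},\qquad
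\Gamma W(g)\Gamma=W(g\circ r).
\]
By (\ref{modes}), $\Gamma$ commutes with every $K^\kappa_n$, so
$\Gamma V=V\Gamma_0$. Therefore $\Gamma\B(I)\Gamma=\B(rI)$ and
\[
\Gamma_h\pi_I(x)\Gamma_h=\pi_{rI}(\Gamma x\Gamma),\qquad x\in\B(I),\quad I\in\I,
\]
as one sees on the generators. From the definition of $\sigma$ we deduce
\[
\Gamma_h\sigma_I(W(g))\Gamma_h=\sigma_{rI}(W(g\circ r)),\qquad\supp g\subset I .
\]
Since $\Gamma_h$ is antilinear, this says that the unitary
$Z=S\Gamma_hS^*\Gamma$ satisfies
\[
ZW(g)Z^*=e^{2iq\hat g_0}W(g)
\]
for every real $g$ supported in an interval. By the Weyl relations and a
partition of unity, the same holds for every real $g\in C^\infty(S^1)$. For
constant $g$ we have $W(g)=1$, and hence $q=0$.

Consequently $S\pi(y)S^*=y$ for $y\in\B_0$. The unitary $V^*S$ then intertwines
$\pi_h$ and $\pi_0$ on bounded intervals, and Lemma \ref{intertwiners}(b) gives
$h=0$.
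\end{proof}

By M\"obius covariance the inclusions (\ref{subfactor}) for different intervals
are isomorphic. Lemmata \ref{equal} and \ref{vacuum} therefore prove our main
result.

\begin{theorem}\label{main}
Let $c>1$, $h>0$ and $I\in\I$. There is no normal conditional expectation of
$(\pi_h)_{I^c}(\Vir_c(I^c))'$ onto $(\pi_h)_I(\Vir_c(I))$. In particular
\[
d(\pi_h)=\infty ,
\]
and the vacuum is the only sector of $\Vir_c$ with finite statistical dimension.
\end{theorem}

We recall two notions from \cite[Section 3]{Car04}. A {\it local extension} of
$\Vir_c$ is a conformal net $\C$ with a M\"obius covariant subnet isomorphic to
$\Vir_c$, such that $U(\psl)$ lies in the von Neumann algebra generated by the
subnet. The extension is {\it of compact type} if the representation of $\Vir_c$
on the vacuum Hilbert space of $\C$ is a direct sum of irreducible
representations of finite dimension.

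\begin{corollary}\label{extensions}
Let $c>1$. Every representation of $\Vir_c$ with finite statistical dimension is
a multiple of the vacuum representation. The net $\Vir_c$ has no proper local
extension of compact type, and in particular none of finite index.
\end{corollary}

\begin{proof}
A subfactor of finite index has finite dimensional relative commutant. So a
representation of finite dimension is a finite direct sum of irreducible ones of
finite dimension, and Theorem \ref{main} gives the first assertion.

If $\C$ is an extension of compact type, then by Theorem \ref{main} its vacuum
Hilbert space is $\H_0\otimes{\cal K}$, with $\Vir_c$ acting on the first factor.
The M\"obius representation of $\C$ lies in $B(\H_0)\otimes1$ and implements the
covariance of $\Vir_c$, so it equals $U_0\otimes1$. Uniqueness of the vacuum gives
$\dim{\cal K}=1$, and then $\C=\Vir_c$ by Haag duality.

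Finally, by \cite[Proposition 3.1]{Car03} the index $[\C:\Vir_c]$ is the
dimension of the restriction to $\Vir_c$ of the vacuum representation of $\C$.
Hence an extension of finite index is of compact type.
\end{proof}

\begin{remark}{\rm
The subfactor $M\subset\widehat M$ can be reducible \cite{Wei08}, so the absence
of expectations says more than $d(\pi_h)=\infty$. It shows that for $h>0$ no
reduced inclusion $Me\subset e\widehat Me$, with $e$ a nonzero projection in
$M'\cap\widehat M$, has finite index. Indeed, an expectation for such an
inclusion, composed with $z\mapsto eze$ and with the isomorphism $Me\cong M$,
would be a normal conditional expectation of $\widehat M$ onto $M$.}
\end{remark}

\begin{remark}{\rm
For $c=1$ the sectors with $h=j^2$, $j\in\frac12\ZZ$, have dimension $2|j|+1$
\cite{Reh,Xu}, and all others have infinite dimension \cite{Car03}. Together with
Theorem \ref{main}, this determines the statistical dimension of every sector of
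every Virasoro net with $c\geq1$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCL} P. Bertozzini, R. Conti, R. Longo, Covariant sectors with infinite
dimension and positivity of the energy, Commun. Math. Phys. {\bf 193} (1998),
471--492.

\bibitem{BMT} D. Buchholz, G. Mack, I. Todorov, The current algebra on the circle
as a germ of local field theories, Nucl. Phys. B (Proc. Suppl.) {\bf 5B} (1988),
20--56.

\bibitem{BSM} D. Buchholz, H. Schulz-Mirbach, Haag duality in conformal quantum
field theory, Rev. Math. Phys. {\bf 2} (1990), 105--125.

\bibitem{Car03} S. Carpi, The Virasoro algebra and sectors with infinite
statistical dimension, Ann. Henri Poincar\'e {\bf 4} (2003), 601--611;
arXiv:math/0203027.

\bibitem{Car04} S. Carpi, On the representation theory of Virasoro nets, Commun.
Math. Phys. {\bf 244} (2004), 261--284; arXiv:math/0306425.

\bibitem{CTW} S. Carpi, Y. Tanimoto, M. Weiner, Unitary representations of the
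${\cal W}_3$-algebra with $c\geq2$, Transform. Groups {\bf 28} (2023), 561--590.

\bibitem{DHR} S. Doplicher, R. Haag, J. E. Roberts, Local observables and
particle statistics I, II, Commun. Math. Phys. {\bf 23} (1971), 199--230;
{\bf 35} (1974), 49--85.

\bibitem{FF} B. L. Feigin, D. B. Fuchs, Representations of the Virasoro algebra,
in: Representation of Lie groups and related topics, Gordon and Breach, 1990,
465--554.

\bibitem{GF} F. Gabbiani, J. Fr\"ohlich, Operator algebras and conformal field
theory, Commun. Math. Phys. {\bf 155} (1993), 569--640.

\bibitem{GW} R. Goodman, N. R. Wallach, Projective unitary positive-energy
representations of ${\rm Diff}(S^1)$, J. Funct. Anal. {\bf 63} (1985), 299--321.

\bibitem{GL} D. Guido, R. Longo, The conformal spin and statistics theorem,
Commun. Math. Phys. {\bf 181} (1996), 11--35.

\bibitem{GLW} D. Guido, R. Longo, H.-W. Wiesbrock, Extensions of conformal nets
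and superselection structures, Commun. Math. Phys. {\bf 192} (1998), 217--244.

\bibitem{KR} V. G. Kac, A. K. Raina, Bombay lectures on highest weight
representations of infinite dimensional Lie algebras, World Scientific, 1987.

\bibitem{Kos} H. Kosaki, Extension of Jones' theory on index to arbitrary
factors, J. Funct. Anal. {\bf 66} (1986), 123--140.

\bibitem{Koe} S. K\"oster, Local nature of coset models, Rev. Math. Phys.
{\bf 16} (2004), 353--382.

\bibitem{Longo} R. Longo, Index of subfactors and statistics of quantum fields
I, II, Commun. Math. Phys. {\bf 126} (1989), 217--247; {\bf 130} (1990),
285--309.

\bibitem{MS} A. Mar\'{\i}n-Salvador, The crossed braided tensor category of
twisted and untwisted representations of the Heisenberg conformal net,
arXiv:2608.02574.

\bibitem{Reh} K.-H. Rehren, A new view of the Virasoro algebra, Lett. Math. Phys.
{\bf 30} (1994), 125--130.

\bibitem{Tan} Y. Tanimoto, Ground state representations of some non-rational
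conformal nets, Symmetry {\bf 10} (2018), 415; arXiv:1807.11723.

\bibitem{Wei06} M. Weiner, Conformal covariance and positivity of energy in
charged sectors, Commun. Math. Phys. {\bf 265} (2006), 493--506.

\bibitem{Wei08} M. Weiner, Restricting positive energy representations of
${\rm Diff}^+(S^1)$ to the stabilizer of $n$ points, Commun. Math. Phys.
{\bf 277} (2008), 555--571; arXiv:math/0702704.

\bibitem{Wei17} M. Weiner, Local equivalence of representations of
${\rm Diff}^+(S^1)$ corresponding to different highest weights, Commun. Math.
Phys. {\bf 352} (2017), 759--772; arXiv:1606.00344.

\bibitem{Xu} F. Xu, Strong additivity and conformal nets, Pacific J. Math.
{\bf 221} (2005), 167--199; arXiv:math/0303266.

\end{thebibliography}
\end{document}
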